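# A converse to the soundness theorem for the Dialectica and Diller–Nahm interpretations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira and Oliva proved that intuitionistic linear logic is sound for a functional interpretation whose exponential can be chosen in three ways: Dialectica, Diller–Nahm, or modified realizability. We prove that, for the first two choices, soundness is an equivalence on the Girard translation of intuitionistic predicate logic. A sentence is provable if and only if its generic relativised instance is interpretable. This fails for modified realizability, and it fails for arbitrary linear formulas.

The proof also gives a de Jongh theorem for Gödel's interpretation of arithmetic. Its propositional logic is exactly intuitionistic, as witnessed by one fixed sequence of $\Sigma^0_2$ sentences. Its predicate logic under relative interpretations is also exactly intuitionistic.

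## 1. Background and results

Write IPC and IQC for intuitionistic propositional and predicate logic, and ILL for intuitionistic linear logic. A superscript $\omega$ indicates the language of all finite types.

### The soundness theorem

Ferreira and Oliva [1] associate with each formula $A$ of $\mathrm{ILL}^\omega$ a matrix $|A|^x_y$. Here $x$ is a tuple of witnesses and $y$ is a tuple of challenges. Atoms are unchanged, and

$$
\begin{aligned}
|A\multimap B|^{f,g}_{x,w}&=|A|^x_{fxw}\multimap|B|^{gx}_w, &
|A\otimes B|^{x,v}_{y,w}&=|A|^x_y\otimes|B|^v_w,\\
|A\,\&\,B|^{x,v}_{y,w,b}&=|A|^x_y\,\Diamond_b\,|B|^v_w, &
|A\oplus B|^{x,v,b}_{y,w}&=|A|^x_y\,\Diamond_b\,|B|^v_w,\\
|\forall zA|^f_{y,z}&=|A|^{fz}_y, &
|\exists zA|^{x,z}_y&=|A|^x_y.
\end{aligned}
$$

The connective $\Diamond_b$ selects one side according to the boolean $b$. The three exponentials are

$$
\text{(D)}\ \ |!A|^x_y={!}|A|^x_y,\qquad
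\text{(DN)}\ \ |!A|^x_a={!}\forall y{\in}a\,|A|^x_y,\qquad
\text{(mr)}\ \ |!A|^x={!}\forall y\,|A|^x_y.
$$

The verifying system is $\mathrm{ILL}^\omega$ with booleans and neutral equality. For (D) it also has decidability of, and definition by cases on, quantifier-free formulas. For (DN) it has finite-set types with singletons, binary unions and indexed unions.

Call a sentence $A$ *interpretable* if the verifying system proves $|A|^t_y$ for some closed terms $t$.

**Soundness** ([1, Theorem 2.2, Propositions 3.1 and 3.3]). *For each of the three exponentials, every sentence provable in $\mathrm{ILL}^\omega$ is interpretable.*

Later work extends soundness to larger families of interpretations [2, 3, 4]. We ask the converse question: must a logical law be provable if all its instances are interpretable?

### Previous results on the converse

Characterisation theorems, such as [1, §2.1] and [5, §3.5], describe an interpretation by additional principles: choice, independence of premise and Markov's principle. They do not say whether these principles produce new purely logical laws.

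Hedges [6] proved that a Dialectica construction preserves completeness for propositional classical linear logic without additives. He also showed that completeness fails when additives are included. His positive result covers neither Girard's translation of disjunction nor quantifiers.

For Heyting arithmetic HA, the analogous converse is de Jongh's theorem, extended to predicate logic by de Jongh and Leivant. Smoryński proved the propositional version for HA with Markov's principle MP, and Gavrilenko proved it for $\mathrm{HA}+\mathrm{ECT}_0$. See [7] for this history.

In the negative direction, Plisko [8] considered the Dialectica interpretation over the hereditarily recursive operations. He showed that the resulting predicate logics are not recursively enumerable.

To my knowledge, the two theorems below are new even for propositional formulas.

### New results

Let $L$ have countably many predicate symbols of each arity, with no function symbols or equality. Let $E$ be a new unary predicate. For a linear formula $B$, obtain the intuitionistic formula $B^\flat$ by erasing $!$ and reading $\otimes,\&,\oplus,\multimap,0$ as $\wedge,\wedge,\vee,\to,\bot$.

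The *generic instance* $B^{\rm gen}$ of a linear $L$-sentence is formed in two steps.

1. If $B$ has quantifiers, relativise them as $\forall z(!E(z)\multimap\cdots)$ and $\exists z(!E(z)\otimes\cdots)$, and add the premise $\exists z\,!E(z)$.
2. Replace each atom $P(\bar z)$, including $E(z)$, by $\exists u\forall x\,P'(\bar z,u,x)$. Here $P'$ is new and $u,x$ have base type. The constant $0$ is unchanged.

Let $\varphi^*$ and $\varphi^\circ$ be Girard's two translations of intuitionistic logic [1, Proposition 1.1]. Both preserve provability, and $(\varphi^*)^\flat=(\varphi^\circ)^\flat=\varphi$.

**Theorem 1.** *Use either (D) or (DN). For every linear $L$-sentence $B$, if $B^{\rm gen}$ is interpretable then $\mathrm{IQC}\vdash B^\flat$. If $B$ is $\varphi^*$ or $\varphi^\circ$, then*

$$
\mathrm{ILL}\vdash B\iff B^{\rm gen}\text{ is interpretable}\iff \mathrm{IQC}\vdash\varphi .
$$

The second theorem allows all terms of Gödel's T as witnesses and uses no uninterpreted predicates. Let $\text{I-HA}^\omega$ be finite-type arithmetic with decidable intensional equality [5]. Put

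$$
\mathrm{HA}^{\#}=\text{I-HA}^\omega+\mathrm{AC}+\mathrm{IP}_\forall+\mathrm M .
$$

The added schemas, in all types, are choice, independence of purely universal premises, and Markov's principle for quantifier-free formulas. Write $A^D=\exists x\forall y\,A_D(x,y)$ for Gödel's interpretation. If $\mathrm{HA}^{\#}$ proves a sentence $A$, then $\text{I-HA}^\omega\vdash A_D(t,y)$ for some closed terms $t$ [5, §3.5].

Given arithmetical formulas $\sigma_P$ and $\sigma_E$, form $\varphi^\sigma$ by substituting $\sigma_P$ for $P$. If $\varphi$ has quantifiers, also relativise them to $\sigma_E$ and add the premise $\exists z\,\sigma_E(z)$.

**Theorem 2.** *There is one assignment $\sigma$ of $\Sigma^0_3$ formulas such that, for every $L$-sentence $\varphi$, the following are equivalent.*

1. *$\mathrm{IQC}\vdash\varphi$.*
2. *$\mathrm{HA}^{\#}\vdash\varphi^\sigma$.*
3. *$\text{I-HA}^\omega\vdash(\varphi^\sigma)_D(t,y)$ for some closed terms $t$.*
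4. *$(\varphi^\sigma)^D$ follows classically from $\text{I-HA}^\omega$ and the true sentences of first-order arithmetic.*

*For propositional $\varphi$, the same holds with one assignment of $\Sigma^0_2$ sentences.*

Thus every theory between HA and $\mathrm{HA}^{\#}$ has propositional logic IPC, and has predicate logic IQC under relative interpretations. This includes $\mathrm{HA}+\mathrm{MP}$.

### The idea of the proof

We construct a walk $\gamma$ on a Kripke model and represent a formula $A$ by the statement "eventually $\gamma$ stays among the nodes forcing $A$". Such statements are familiar from Solovay's completeness proof [9].

Our walk does not converge. It returns to the root infinitely often, but makes excursions long enough to defeat any proposed witness for an implication that fails. A witness may itself ask how other witnesses were defeated, so the excursions must be nested. The main work is to show that this nesting terminates.

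## 2. Kripke models

A *tree model* is a Kripke model whose nodes form a tree $K$ of finite sequences of numbers, ordered by extension. Its domains $D_w\subseteq\mathbb N$ are nonempty and increasing. We use numbers as constants, with these conventions:

- $w\Vdash C$ includes the requirement that all constants of $C$ lie in $D_w$.
- $w\Vdash E(n)$ means $n\in D_w$.
- $C$ *fails at* $w$ if its constants lie in $D_w$ and $w\nVdash C$.

A *test formula* is an implication or a universal formula. Define its components by

$$
\begin{aligned}
C_n^-&=A, & C_n^+&=B &&\text{if } C=A\to B,\\
C_n^-&=E(n), & C_n^+&=A(n) &&\text{if } C=\forall zA(z).
\end{aligned}
$$

If a test sentence $C$ fails at $v$, then there are $n$ and $w\ge v$ with $w\Vdash C_n^-$ and $w\nVdash C_n^+$.

The *data* of a tree model are the set $K$, the forcing relation, and a function choosing a witness in $D_w$ for each existential sentence forced at $w$.

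**Lemma 3.** *There is a tree model, with data computable in the halting problem $0'$, whose root forces exactly the $L$-sentences provable in IQC. For propositional logic there is such a model with primitive recursive data.*

*Proof.* We check that the usual Henkin construction [10, Chapter 2] is effective. Partition $\mathbb N$ recursively into infinite sets $N_0,N_1,\dots$, and put $D_w=N_0\cup\dots\cup N_{|w|}$.

Each node carries a consistent, deductively closed theory $\Gamma_w$ with constants $D_w$, having the disjunction and existence properties. The root carries the theorems of IQC, a set computable in $0'$.

Give $w$ one child for each pair $A,B$ of sentences over the next domain such that $\Gamma_w,A\nvdash B$. To construct its theory, start with $\Gamma_w\cup\{A\}$ and list all sentences over that domain. Add each sentence in turn if $B$ remains underivable. When an existential sentence is added, also add an instance with a fresh constant. The result is maximal among theories not proving $B$, and has the required properties.

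The relation $\Gamma_w,F\vdash G$ holds exactly when the universal closure of $F\to G$ over the new constants belongs to $\Gamma_w$. So the children and their theories are uniformly computable in $\Gamma_w$. The usual induction gives $w\Vdash C\iff C\in\Gamma_w$. Hence all the data are computable in $0'$.

For propositional logic, list all finite tree models in which only finitely many atoms are ever forced. Put a new root, forcing no atom, below them. By soundness and the finite model property, this root forces exactly IPC. Provability in IPC and forcing in finite models are primitive recursive. ∎

In Sections 3–5, fix a tree model whose data are primitive recursive in a function $Z:\mathbb N\to\mathbb N$.

## 3. A type structure with two oracles

Types are generated from numbers $\iota$ and booleans by function types and finite-set types. We take the following function constants, each with its usual arity:

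- the combinators $\Pi,\Sigma$, conditionals, successor, recursors, and equality tests at all types;
- singleton, binary union, cardinality, and an operation returning the $k$-th member of a finite set, or a supplied default if there is none;
- a constant for $Z$;
- two *oracles* $\mathsf{start}$ and $\mathsf{test}$.

A *value* is a number, a boolean, a finite set of values of one type, or a well-typed expression $d\,v_1\cdots v_k$. In the last case, $d$ is a constant, the $v_i$ are values, and $k$ is less than the arity of $d$. Fix an effective coding of values. Equality tests compare codes, and the members of a set are ordered by their codes.

A *request* is a triple of values $c=(C,f,g)$, where

$$
C:\iota,\qquad f:\iota\to\iota\to\iota\to\iota,\qquad g:\iota\to\iota\to\iota .
$$

We identify sentences with their codes. The oracle $\mathsf{start}$ takes the three components of a request. The oracle $\mathsf{test}$ takes these and one further number. Both return numbers, and we write $\mathsf{start}(c)$ and $\mathsf{test}(c,x)$.

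To apply one value to another, append the argument. If the arity is reached, evaluate the defining equation of the constant, by value and from left to right. A *run* is such an evaluation in which every call to $\mathsf{start}$ or $\mathsf{test}$ receives an arbitrary number as its answer.

For $c=(C,f,g)$, write $c'\prec c$ if an oracle is called on $c'$ in some run of $g\,n\,u$ or $f\,n\,u\,y$, for some numbers $n,u,y$. Let $\prec^+$ be the transitive closure of $\prec$.

**Lemma 4.** *Every run terminates, and $\prec$ is well founded.*

*Proof.* We use Tait's computability method [11]. Call a request *accessible* if no infinite $\prec$-descending sequence starts from it. Define *good* values by induction on types:

- Numbers and booleans are good.
- A finite set is good if its members are good.
- A value $v$ of function type is good if, for every good $a$, every run of $v\,a$ terminates, returns a good value, and calls oracles only on accessible requests.

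An application that does not reach the arity makes no calls. To show that a constant is good, it therefore suffices to consider a full list of good arguments.

For $\Sigma$, the run consists of three applications of good values to good values. For a recursor, use induction on the numerical argument. Each other non-oracle constant returns a base value, an argument, a member of an argument, or a finite set of such values.

For the oracles, suppose $f$ and $g$ are good. Then every $c'\prec(C,f,g)$ is accessible, so $(C,f,g)$ is accessible. Thus both oracles are good.

Induction on the construction of values now shows that all values are good. Hence all runs terminate and all requests are accessible. ∎

Any choice of total functions $\mathsf{start}$ and $\mathsf{test}$ therefore makes the values into a total typed applicative structure $\mathcal M$. The defining equations hold, and the numbers are standard. So $\mathcal M$ is a classical model of $\text{I-HA}^\omega$ and of true first-order arithmetic. Every function primitive recursive in $Z$ is represented by a value.

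Interpret predicate symbols by relations primitive recursive in $Z$, and read linear connectives classically through $\flat$. Indexed unions are definable by recursion over the members of a set. Likewise, every formula built from atoms by connectives and quantifiers $\forall y\in a$ has a characteristic term. Thus $\mathcal M$ is also a model of the verifying systems for (D) and (DN).

## 4. The walk

Given $\gamma:\mathbb N\to K$, put

$$
Q(C,u,x)\quad:\Longleftrightarrow\quad (u\le x\ \Rightarrow\ \gamma(x)\Vdash C).
$$

**Proposition 5.** *There are a function $\gamma$ primitive recursive in $Z$, and total functions $\mathsf{start}$ and $\mathsf{test}$, with the following properties.*

**(W1)** *The node $\gamma(t+1)$ is $\gamma(t)$, its parent, or one of its children. The root is visited infinitely often.*

**(W2)** *Let $c=(C,f,g)$, where $C$ is a test sentence. If $x\ge\mathsf{start}(c)$ and $C$ fails at $\gamma(x)$, then $\mathsf{test}(c,x)$ codes a triple $(n,u,y)$ such that, in $\mathcal M$,*

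$$
Q(C_n^-,\,u,\,f\,n\,u\,y)\quad\text{and}\quad\neg Q(C_n^+,\,g\,n\,u,\,y).
$$

*Proof.* We describe a register-machine program that runs forever, has oracle $Z$, and can read its own step counter. It maintains a current node, initially the root, and a log of its moves. Let $\gamma(t)$ be the current node after $t$ machine steps. The configuration after $t$ steps is primitive recursive in $Z$, so $\gamma$ is too.

The current node changes only under the instruction "go to $w$". This instruction follows the shortest path in the tree, one edge at a time.

**Bookkeeping.** To *activate* a request $c$ is to set $\mathsf{start}(c)$ to the present time, unless it has already been set.

An active request $c=(C,f,g)$ is *due at time $x$* if $C$ is a test sentence that fails at $\gamma(t)$ for some $t$ with $\mathsf{start}(c)\le t\le x$. Take the least such $t$. The *target* of $c$ is the first pair $(n,w)$, in a fixed enumeration, such that

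$$
w\ge\gamma(t),\qquad w\Vdash C_n^-,\qquad w\nVdash C_n^+ .
$$

Such a pair exists, so the program can find it by search.

A request is *pending* if it is due now and has not been marked as served. No request becomes due during a period with no moves and no activations. In particular, the time spent inspecting the tables does not change which requests are pending.

**The procedure Serve$(c)$.** Its input is a pending request $c=(C,f,g)$ with target $(n,w)$. Call a request *old* if it was active when this call began. Call it *new* if it is activated during this call, including during subcalls.

1. Go to $w$. While some new request $b$ is pending, call Serve$(b)$ and then go back to $w$.
2. Let $u$ be the present time. Evaluate $g\,n\,u$. Wait until the clock shows a time $y\ge g\,n\,u$. Evaluate $f\,n\,u\,y$, and wait until the time exceeds the result.
3. If the current node has been $\ge w$ at all times since $u$, record $(n,u,y)$ as the answer for $c$, mark $c$ as served, and return. Otherwise repeat from step 1.

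Oracle calls in the evaluations of step 2 are handled as follows. First activate the request $c'$ being called. Answer $\mathsf{start}(c')$ from the table. For $\mathsf{test}(c',x)$, wait until time $x$ has passed, and then distinguish two cases:

- If $c'$ is not due at time $x$, answer $0$.
- If it is due at time $x$, return its recorded answer. If it has not yet been served, first call Serve$(c')$ and go back to $w$.

**Claim.** *Every call Serve$(c)$ terminates. Every request activated during it, or passed to a subcall, is $\prec^+c$.*

We use well-founded induction on $c$, for all states in which the call can begin.

A request called directly in step 2 is $\prec c$. Each immediate subcall is made on such a request or on a new request. By the induction hypothesis, a subcall on $b\prec^+c$ terminates and involves only further requests $\prec^+b$. Induction along the execution gives the second assertion, and shows that all subcalls terminate.

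In particular, nested calls strictly descend in $\prec^+$. So Serve is called at most once on any request.

*Each execution of step 2 terminates.* Its evaluations are runs, and each oracle call is answered after finitely many steps. Apply Lemma 4.

*Each execution of step 1 terminates.* Form a forest whose roots are the finitely many new requests already active when this execution begins. Whenever the loop calls Serve$(b)$, make the requests activated during that subcall the children of $b$. There are finitely many of them, and all are $\prec^+b$. By König's lemma the forest is finite. Each iteration of the loop serves a different member of it.

*Step 3 fails only finitely often.* We show that, if no old request is served during an execution of step 2, then the following step 3 succeeds. This suffices, because there are finitely many old requests and each is served at most once.

So suppose that no old request is served during this execution, at any depth of nesting. We prove by induction on time that the walk stays $\ge w$ from time $u$ until the end of the execution.

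Every move is directed towards $w$, or towards the target node of a new request $b$ on which Serve was called after time $u$. Such a request was unserved at time $u$. Step 1 left no new request pending, so at time $u$ the request $b$ was either inactive or not due. It therefore first became due at a time $t\ge u$ preceding the present move. By the induction on time, $\gamma(t)\ge w$, so its target node is also $\ge w$. Finally, the shortest path between two nodes $\ge w$ stays $\ge w$.

This proves the claim.

**The main program.** Enumerate all requests as $c_0,c_1,\dots$. In round $k$, activate $c_k$ and go to the root. Then, for each $i\le k$ in turn, call Serve$(c_i)$ if $c_i$ is pending.

Every round terminates, which gives (W1). Every request is eventually activated, so $\mathsf{start}$ is total. Every request that becomes due is eventually served.

Define $\mathsf{test}(c,x)$ to be the code of the recorded answer for $c$ if $c$ is due at time $x$, and $0$ otherwise. These two total functions agree with all oracle answers given by the program. Hence the evaluations in step 2 compute the actual values in $\mathcal M$.

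Under the hypotheses of (W2), the request $c$ is due at time $x$. Consider the successful attempt that recorded its answer $(n,u,y)$. We have $y\ge g\,n\,u$ and $\gamma(y)=w\nVdash C_n^+$. Thus $Q(C_n^+,g\,n\,u,y)$ is false.

If $f\,n\,u\,y\ge u$, then step 3 guarantees $\gamma(f\,n\,u\,y)\ge w$. This node forces $C_n^-$. Thus $Q(C_n^-,u,f\,n\,u\,y)$ is true. ∎

## 5. Recovering the Kripke model from the interpretation

Fix $\gamma$ and $\mathcal M$ as in Proposition 5, and fix (D) or (DN). Allow a predicate symbol for every relation primitive recursive in $Z$.

Call a sentence $A$ *valid* if there are values $a$ such that $|A|^a_y$ is true in $\mathcal M$ for all values $y$. An open formula is valid if its universal closure is. Interpretable sentences are valid.

Regard intuitionistic formulas as linear ones by reading $\wedge,\vee,\to,\bot$ as $\otimes,\oplus,\multimap,0$. For these formulas the matrix is Gödel's $A_D$, with boolean flags for disjunction. So an intuitionistic sentence is valid exactly when $\mathcal M\models A^D$.

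**Lemma 6.** *A linear formula $B$ is valid if and only if $B^\flat$ is valid. Valid intuitionistic formulas are closed under intuitionistic deduction.*

*Proof.* Theorems of $\mathrm{ILL}^\omega$ are valid by soundness. Validity is closed under modus ponens: if $(f,g)$ witnesses $A\multimap B$ and $a$ witnesses $A$, then $ga$ witnesses $B$.

Every formula $A\multimap{!A}$ is valid. For (D), pass the witness and the challenge on unchanged. For (DN), pass on the witness $x$. Given a tuple $a$ of finite sets, search it for $y\in a$ falsifying $|A|^x_y$, and return a default if there is none. This search is represented in $\mathcal M$, because the matrix has a characteristic term.

It follows that all sentences $!\forall\bar z(A\multimap{!A})$ are valid. Over ILL they give weakening and contraction for every formula, and hence all rules of the intuitionistic sequent calculus. They also make $!A$ equivalent to $A$, and $A\,\&\,B$ equivalent to $A\otimes B$. Both assertions follow. ∎

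Let $A(\bar z)$ be an $L$-formula or the atom $E(z)$. The relation $Q(A(\bar z),u,x)$ of $\bar z,u,x$ is primitive recursive in $Z$. Treat it as an atom, and define

$$
S_A(\bar z):=\exists u\forall x\,Q(A(\bar z),u,x).
$$

Write $S_E(\bar z)$ for $\bigwedge_iS_E(z_i)$. This premise is omitted when $\bar z$ is empty.

**Lemma 7.** *The following formulas are valid.*

**(a)** *$\neg S_\bot$ and $\exists z\,S_E(z)$.*

**(b)** *$S_{A_1}\wedge\dots\wedge S_{A_k}\to S_B$, provided that, for all values of the free variables, every node forcing all the $A_i$ forces $B$.*

**(c)** *$S_{A\vee B}\to S_A\vee S_B$ and $S_{\exists zA}\to\exists z(S_E(z)\wedge S_A)$.*

**(d)** *$S_E(\bar z)\wedge\forall n\,(S_{C_n^-}\to S_{C_n^+})\to S_C$, for each test formula $C$ with free variables among $\bar z$.*

*Proof.* The constructions are uniform in the free variables. They use only functions primitive recursive in $Z$ and, in (d), the two oracles. They are therefore represented in $\mathcal M$.

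(a) A proposed witness $u$ for $S_\bot$ is refuted by the challenge $x=u$. For the second formula, take an element of the root domain and $u=0$.

(b) Given witnesses $u_1,\dots,u_k$, return their maximum. Pass the challenge to every premise unchanged.

(c) Let $C$ be the disjunction or existential sentence, and let $u$ be the proposed witness for $S_C$. If $\gamma(u)\Vdash C$, let $v$ be the least node $\le\gamma(u)$ that forces $C$. Choose a disjunct forced at $v$, or an element $n$ such that $v$ forces $E(n)$ and $A(n)$. If $\gamma(u)\nVdash C$, choose arbitrarily. Use $u$ as the witness for both $S$-formulas in the conclusion.

Given challenges $y_1,y_2$, search the interval $[u,\max(u,y_1,y_2)]$ for a time $x$ with $\gamma(x)\nVdash C$. If there is one, return it. It falsifies the matrix of the premise.

Otherwise return $u$. The walk then forces $C$ throughout the interval. By (W1), it could leave the nodes $\ge v$ only through the parent of $v$, which does not force $C$. So it stays $\ge v$, and the matrix of the conclusion is true.

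(d) A witness for the second premise is a pair $f,g$, and a challenge is a triple $(n,u,y)$. Its matrix is

$$
Q(C_n^-,u,f\,n\,u\,y)\to Q(C_n^+,g\,n\,u,y).\tag{1}
$$

Given $f,g$ and witnesses $u_i$ for $S_E(z_i)$, put $c=(C(\bar z),f,g)$. As the witness for $S_C$, return

$$
t=\max(\bar u,\mathsf{start}(c)).
$$

Given a challenge $x$, challenge each $S_E(z_i)$ with $x$. Challenge the second premise with the triple coded by $\mathsf{test}(c,x)$.

Suppose the matrix $Q(C,t,x)$ of the conclusion is false. Then $x\ge t$ and $\gamma(x)\nVdash C$. If some $z_i\notin D_{\gamma(x)}$, the matrix of $S_E(z_i)$ is false. Otherwise $C$ fails at $\gamma(x)$, and (W2) makes (1) false. In both cases a premise is refuted, as required. ∎

For an $L$-formula $A$, obtain $A^S$ by replacing each predicate $P$ by $S_P$ and relativising the original quantifiers to $S_E$.

**Proposition 8.** *If the free variables of $A$ are among $\bar z$, then*

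$$
S_E(\bar z)\to(A^S\leftrightarrow S_A)
$$

*is valid. Consequently, if $\varphi$ is a sentence and either $\varphi^S$ or $\exists zS_E(z)\to\varphi^S$ is valid, then the root forces $\varphi$.*

*Proof.* By Lemma 6 we may reason intuitionistically. Under the hypothesis $S_E(\bar z)$, Lemma 7 gives

$$
\begin{aligned}
S_\bot&\leftrightarrow\bot, &
S_{A\wedge B}&\leftrightarrow S_A\wedge S_B,\\
S_{A\vee B}&\leftrightarrow S_A\vee S_B, &
S_{\exists zA}&\leftrightarrow\exists z(S_E(z)\wedge S_A),\\
S_{A\to B}&\leftrightarrow(S_A\to S_B), &
S_{\forall zA}&\leftrightarrow\forall z(S_E(z)\to S_A).
\end{aligned}
$$

The first row uses (a) and (b). The second uses (c) from left to right and (b) from right to left. The third uses (b) from left to right and (d) from right to left. Induction on $A$ proves the first assertion.

For the second, $\varphi^S$ is valid in either case, by Lemma 7(a). Hence $S_\varphi$ is valid. So for some $u$, every $\gamma(x)$ with $x\ge u$ forces $\varphi$. By (W1), one of these nodes is the root. ∎

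## 6. Proofs of the theorems

### Proof of Theorem 1

Take the first model of Lemma 3, and let $Z$ code its data. Interpret $P'(\bar z,u,x)$ as $Q(P(\bar z),u,x)$, and likewise for $E'$.

If $B^{\rm gen}$ is interpretable, then it is valid. By Lemma 6, so is $(B^{\rm gen})^\flat$. This formula is $(B^\flat)^S$, possibly with the premise $\exists zS_E(z)$. Proposition 8 shows that the root forces $B^\flat$. Hence $\mathrm{IQC}\vdash B^\flat$.

Now let $B$ be $\varphi^*$ or $\varphi^\circ$. If $\mathrm{IQC}\vdash\varphi$, then $\mathrm{ILL}\vdash B$ by Girard's theorem.

A proof of $B$ can be relativised. Carry hypotheses $!E(z)$ for a nonempty list of variables containing the free variables of each sequent. These hypotheses can be weakened and contracted, and they do not obstruct the right rule for $!$. A variable that is no longer needed is replaced by another variable in the list. Substitution for atoms then gives a proof of $B^{\rm gen}$, which is interpretable by soundness.

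Since $B^\flat=\varphi$, the first assertion closes the cycle of implications. ∎

### Proof of Theorem 2

For every assignment $\sigma$, relativisation and substitution give (1)⇒(2). Soundness gives (2)⇒(3), and (3)⇒(4) is immediate. Condition (4) implies that $\varphi^\sigma$ is valid in $\mathcal M$. It remains to choose $\sigma$ so that validity implies (1).

**The propositional case.** Take the second model of Lemma 3, with $Z=0$. Then $Q$ is primitive recursive. So $\sigma_p:=S_p$ is a $\Sigma^0_2$ sentence of arithmetic, and Proposition 8 applies directly.

**The predicate case.** Let a $0'$-computable function $F$ code the data of the first model of Lemma 3. By Shoenfield's limit lemma, $F(k)=\lim_sF_s(k)$ for a primitive recursive approximation.

Let $Z(k)$ be the least $v$ such that $F_s(k)=F_v(k)$ for all $s\ge v$. Since $F(k)=F_{Z(k)}(k)$, the data are primitive recursive in $Z$. Carry out Sections 3–5 with this $Z$. We now eliminate $Z$ from the formulas $S_P$.

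Let $J(k,v,s)$ be the primitive recursive condition

$$
\bigl(v=0\ \vee\ F_{v-1}(k)\ne F_v(k)\bigr)\ \wedge\ \forall r\,\bigl(v\le r\le s\to F_r(k)=F_v(k)\bigr).
$$

Then $J(k,Z(k),s)$ holds for every $s$. Conversely, if $s\ge Z(k)$ and $J(k,v,s)$ holds, then $v=Z(k)$. Indeed, the first conjunct excludes $v>Z(k)$, and the second excludes $v<Z(k)$.

For a finite sequence $m$, let $I(m,s)$ say that $J(k,m_k,s)$ holds for all $k<|m|$. Put $s(m)=\max_{k<|m|}Z(k)$, with empty maximum $0$. We have:

- $I(Z{\restriction}k,s)$ holds for all $k$ and $s$.
- $I(m,s(m))$ implies that $m$ is an initial segment of $Z$.

Fix a predicate $P$, possibly $E$. Write $a=(\bar z,u,x)$ and $Q_P(a)=Q(P(\bar z),u,x)$. Since $Q_P$ is primitive recursive in $Z$, it is decided by an oracle machine whose running time and queries are strictly bounded by some $\ell(a)$ primitive recursive in $Z$.

Let $R_P(a,m)$ say that this machine does not reject within $|m|$ steps when given the oracle table $m$. A query outside the table stops it without rejection. Then $R_P$ is primitive recursive, and

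$$
Q_P(a)\Rightarrow R_P(a,Z{\restriction}k)\ \text{ for all }k,\qquad
R_P(a,Z{\restriction}\ell(a))\Rightarrow Q_P(a).
$$

It follows that

$$
Q_P(a)\leftrightarrow\forall m\exists s\,\bigl(I(m,s)\to R_P(a,m)\bigr)
$$

is valid. From left to right, use the witness $m\mapsto s(m)$. From right to left, challenge the premise with $m=Z{\restriction}\ell(a)$. Both functions are represented in $\mathcal M$.

Define

$$
\sigma_P(\bar z):=\exists u\,\forall x\,\forall m\,\exists s\,\bigl(I(m,s)\to R_P(\bar z,u,x,m)\bigr).
$$

This is a $\Sigma^0_3$ formula of first-order arithmetic. By Lemma 6, $\sigma_P\leftrightarrow S_P$ is valid, and we may replace one by the other inside any formula. If $\varphi^\sigma$ is valid, Proposition 8 therefore shows that the root forces $\varphi$. Hence $\mathrm{IQC}\vdash\varphi$. ∎

## 7. Sharpness and scope

**Theorem 1 fails for modified realizability.** This is the familiar realizability of independence of premise [5, §3.4]. The Kreisel–Putnam formula

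$$
(\neg p\to q\vee r)\to(\neg p\to q)\vee(\neg p\to r)
$$

is not provable in IPC. Under (mr), the formula $N=(\neg p)^\circ={!}(!p\multimap0)$ has no witnesses or challenges, whatever is substituted for $p$. A witness for $!(N\multimap{!q}\oplus{!r})$ therefore consists of a boolean and witnesses for $q$ and $r$. The same data witness $!(N\multimap{!q})\oplus{!}(N\multimap{!r})$. So every instance of the translated formula is interpretable.

Theorem 1 thus determines exactly which of the three interpretations in [1] admit this converse.

**For arbitrary $B$, the conclusion cannot be strengthened to $\mathrm{ILL}\vdash B$.** The distributive law

$$
(A\oplus B)\,\&\,C\multimap(A\,\&\,C)\oplus(B\,\&\,C)
$$

is not provable in ILL, but all its instances are interpretable. Keep the boolean witness of $A\oplus B$, and copy the witness of $C$ to both disjuncts. Then use that boolean to select which challenges to pass back. Compare the classical obstruction in [6].

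**Relativisation cannot be omitted from Theorem 2.** The formula

$$
\forall z(Pz\vee\neg Pz)\wedge\neg\neg\exists zPz\to\exists zPz
$$

is not provable in IQC. All its unrelativised arithmetical instances follow from AC and M.

**The level $\Sigma^0_2$ is optimal among prenex classes.** Markov's principle proves $\neg\neg\sigma\to\sigma$ for every $\Pi^0_2$ sentence, and hence for every $\Sigma^0_1$ or $\Pi^0_1$ sentence. None of these classes can replace $\Sigma^0_2$ in the propositional result. I do not know whether $\Sigma^0_3$ can be lowered in the predicate result.

**Equality is neutral or intensional.** This is the setting of [1] and of $\text{I-HA}^\omega$. The oracle $\mathsf{start}$ can distinguish two values that compute the same function, so $\mathcal M$ is not extensional. The proof does not settle the corresponding question for extensional verifying theories.
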